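\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}_k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sch}{\mathcal{S}(\mathbb{R}^d)}
\newcommand{\M}{\mathfrak{M}(\Gamma)}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bilinear Hilbert transforms in the Dunkl setting]{Bilinear Hilbert Transforms in the Dunkl Setting via Path Expansions}
\author{Claude}
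\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Lacey--Thiele theorem to the Dunkl transform of an arbitrary finite reflection group. Bilinear Dunkl multipliers singular along a non-degenerate $d$-dimensional subspace of $\R^{2d}$ are bounded in the classical range of exponents, contracted by an explicit factor towards $L^2\times L^2\to L^1$. For irreducible groups this range is sharp up to its boundary. The bounds come from a two-weight comparison between Dunkl and Fourier multipliers. In rank one with multiplicity $k\geq 1/2$, we determine exactly for which $1<p_1,p_2<\infty$ the Dunkl bilinear Hilbert transform is bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The operators that Dunkl \cite{Dunkl} attached to a finite reflection group come with an integral transform, which has a Plancherel theorem and reduces to the Fourier transform when the multiplicities vanish. A central aim of the subject is to find out which theorems of Euclidean harmonic analysis survive this deformation, and in what form.

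The theory of the bilinear Fourier multipliers
\[
\bT_m(F_1,F_2)(x)=(2\pi)^{-d}\int_{\R^{2d}}m(\xi,\eta)\widehat F_1(\xi)\widehat F_2(\eta)e^{i\ip{x}{\xi+\eta}}\,d\xi\,d\eta
\]
has two layers. The first concerns symbols singular at a point and goes back to Coifman and Meyer \cite{CM}. The second begins with the theorem of Lacey and Thiele \cite{LT1,LT2}: the bilinear Hilbert transform, whose symbol is $\sgn(\xi-\eta)$, maps $L^{p_1}\times L^{p_2}$ to $L^p$ when $p_1,p_2>1$ and $1/p=1/p_1+1/p_2\in(0,3/2)$. Gilbert and Nahmod \cite{GN} and Muscalu, Tao and Thiele \cite{MTT} extended this to symbols with
\begin{equation}\label{class}
|\partial^\alpha m(\xi,\eta)|\leq C_\alpha\dist\big((\xi,\eta),\Gamma\big)^{-|\alpha|},
\end{equation}
where $\Gamma$ is a non-degenerate line. Subspaces $\Gamma\subset\R^{2d}$ of dimension $d$ were treated by Demeter, Pramanik and Thiele \cite{DPT} and by Benea and Muscalu \cite{BM}. Culiuc, Di Plinio and Ou \cite{CDO} obtained sparse and weighted bounds.

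In the Dunkl setting the first layer is now well developed. After the one-dimensional results of Amri, Gasmi and Sifi \cite{AGS} and the radial results of Wr\'obel \cite{Wrobel}, Mukherjee and Parui \cite{MP} proved a weighted Coifman--Meyer theorem for all reflection groups. Bui and Mukherjee \cite{BuiM} lowered the smoothness in the unweighted Banach range to the H\"ormander threshold, building on the linear theorem of Chang, Li, Wen and Wu \cite{CLWW}. All these theorems concern point singularities. We know of no result in the second layer, even in rank one.

Our main result (Theorem \ref{main}) supplies that layer for every reflection group and every multiplicity $k\geq0$. A bilinear Dunkl multiplier satisfying \eqref{class} maps $L^{p_1}(d\mu_k)\times L^{p_2}(d\mu_k)$ to $L^p(d\mu_k)$ whenever
\begin{equation}\label{range}
\frac1{p_1}-\frac12,\quad \frac1{p_2}-\frac12,\quad \frac1p-1\quad\text{all lie in}\quad\Big(-\varkappa,\frac{\varkappa}{2}\Big).
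\end{equation}
The constant $\varkappa\in(0,1]$ is explicit. For an irreducible group it is the ratio of the dimension to the homogeneous dimension, and then the interval in \eqref{range} cannot be enlarged. For $k=0$ we have $\varkappa=1$, and \eqref{range} is the range of Lacey and Thiele. Thus, unlike the Coifman--Meyer theorem, this theorem detects the multiplicity.

The bounds follow from one and two-weight inequalities (Theorem \ref{weighted}) for the difference between a Dunkl multiplier and the Fourier multiplier with the same symbol. In rank one we also obtain a necessary and sufficient condition for the Dunkl bilinear Hilbert transform itself (Theorem \ref{bht}). If $k\geq1/2$, it is bounded exactly when $p_1,p_2>\frac{2k+1}{k+1}$ and $p<\frac{2k+1}{2k}$.

Time-frequency analysis cannot simply be repeated here. It rests on the fact that a product of two plane waves is a plane wave, and the Dunkl kernel has no such property. As a substitute, we expand the normalized kernel along a segment as an integral of plane waves $e^{i\ip{Az}{\xi}}$. The integral runs over paths that are reflected at finitely many times, and $A$ lies in the convex hull of the group. If $\Gamma$ is the graph of $L$, a product of two kernels is then governed by the matrices $A+L^TA'$, which may be singular. However, each reflection changes $A$ by a matrix of rank one. So $\det(A+L^TA')$ is affine in each reflection time, and its negative powers of order less than one are integrable. This controls each scale without loss, and the scales are summed by a Carleson condition coming from the reflecting hyperplanes.

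We use two deep results as black boxes: the Euclidean theorem just described, and the uniform bound for the Dunkl kernel from \cite{CLWW}. The differential system behind our expansion was used for asymptotics and size estimates in \cite{RdJ,Langen,CLWW}. The splitting into a local Euclidean part and a global part is modelled on transplantation theory \cite{Guy,NS}. The local averages are those of \cite{CDO}, and the use of random signs at a single scale to limit the range is adapted from Lacey \cite{Lacey}.

Section \ref{prel} collects the facts we need from Dunkl theory. The path expansion is in Section \ref{paths}, and Section \ref{cubes} contains three lemmas on cubes and weights. The main theorems are stated in Section \ref{statements}. The positive results are proved in Section \ref{proofweighted}, their sharpness in Section \ref{proofsharp}, and the rank one theorem in Section \ref{proofbht}. The letters $C,c$ denote positive constants that may change from line to line.

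\section{Preliminaries of Dunkl Theory}\label{prel}

We refer to \cite{deJeu,Rosler} for the standard facts below. Let $R\subset\R^d$ be a non-empty root system with $|\lambda|=\sqrt2$ for $\lambda\in R$. Let $R_+$ be a positive subsystem, $G$ the group generated by the reflections $\sigma_\lambda$, and $k\geq0$ a $G$-invariant function on $R$. Put
\[
w(x)=c_k\prod_{\lambda\in R}|\ip{\lambda}{x}|^{k(\lambda)},\quad d\mu_k=w\,dx,\quad \gamma_k=\sum_{\lambda\in R}k(\lambda),\quad d_k=d+\gamma_k,
\]
where $c_k$ is chosen so that $\int e^{-|x|^2/2}d\mu_k=1$. Let $\W=\bigcup_{\lambda\in R}\lambda^\perp$. The components of $\R^d\setminus\W$ are the \emph{chambers}. We write
\[
d_G(x,y)=\min_{g\in G}|gx-y|,\qquad \mathcal O(E)=\bigcup_{g\in G}gE,\qquad F^\sharp(x)=\max_{g\in G}|F(gx)|.
\]
The norms $\|\cdot\|_q$ refer to Lebesgue measure, and $\widehat F$ is the unitary Fourier transform.

Let $\Lambda_k$ be the largest eigenvalue of $\sum_{\lambda\in R_+}k(\lambda)\,\lambda\otimes\lambda$, and set
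\begin{equation}\label{kappa}
\varkappa=\frac1{1+\Lambda_k}.
\end{equation}
This matrix has trace $\gamma_k$ and is scalar on the span of each irreducible component of $R$. Hence $\varkappa=d/d_k$ if $G$ acts irreducibly on $\R^d$. In general $\varkappa$ is the smallest of the corresponding ratios for the components.

The \emph{Dunkl operators}
\[
T_yf(x)=\partial_yf(x)+\sum_{\lambda\in R_+}k(\lambda)\ip{\lambda}{y}\frac{f(x)-f(\sigma_\lambda x)}{\ip{\lambda}{x}}
\]
are skew-symmetric in $L^2(d\mu_k)$, and $T_y(\phi f)=\phi T_yf+f\partial_y\phi$ if $\phi$ is $G$-invariant. Outside $\W$ a direct computation gives
\begin{equation}\label{conj}
w^{1/2}T_y(w^{-1/2}F)(x)=\partial_yF(x)-\sum_{\lambda\in R_+}k(\lambda)\frac{\ip{\lambda}{y}}{\ip{\lambda}{x}}F(\sigma_\lambda x).
\end{equation}
The \emph{Dunkl kernel} $E_k$ is the entire solution of $T_yE_k(\cdot,\xi)=\ip{y}{\xi}E_k(\cdot,\xi)$, $E_k(0,\xi)=1$. It is symmetric and satisfies $E_k(tx,\xi)=E_k(x,t\xi)$. The \emph{Dunkl transform}
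\[
\F f(\xi)=\int f(x)E_k(-ix,\xi)\,d\mu_k(x)
\]
is unitary on $L^2(d\mu_k)$, preserves $\Sch$, and turns $T_y$ into multiplication by $i\ip{y}{\xi}$. Its inverse has kernel $E_k(ix,\xi)=\overline{E_k(-ix,\xi)}$. Moreover,
\begin{equation}\label{gauss}
\F\big(e^{-z|\cdot|^2/2}\big)(\xi)=z^{-d_k/2}e^{-|\xi|^2/(2z)},\qquad \operatorname{Re}z>0.
\end{equation}

It is convenient to work with Lebesgue measure. Set
\[
\E(x,\xi)=w(x)^{1/2}w(\xi)^{1/2}E_k(ix,\xi),\qquad \Phi F=w^{1/2}\F(w^{-1/2}F).
\]
Then $\Phi$ is unitary on $L^2(dx)$ and has kernel $\overline{\E(x,\xi)}$. By \cite[Proposition 1.2]{CLWW}, the function
\[
w(\xi)^{1/2}\prod_{\lambda\in R_+}(1+|\ip{\lambda}{x}|)^{k(\lambda)}\,|E_k(ix,\xi)|
\]
is bounded for $x\in\R^d$ and $\xi\notin\W$, $|\xi|=1$. Since $\E(tx,\xi/t)=\E(x,\xi)$ for $t>0$, it follows that
\begin{equation}\label{bound}
|\E(x,\xi)|\leq C\qquad(x,\xi\in\R^d).
\end{equation}

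For $F\in L^2$ and $x\in\R^d$, define $UF(x,\cdot)\in L^2$ by
\[
UF(x,y)=\int e^{i\ip{y}{\xi}}\E(x,\xi)\Phi F(\xi)\,d\xi,
\]
understood as an inverse Fourier transform. If $k=0$, then $UF(x,y)=F(x+y)$. By \eqref{bound} and the Riesz--Thorin theorem,
\begin{equation}\label{HY}
\big\|\widehat{UF(x,\cdot)}\big\|_{q'}\leq C\|\Phi F\|_{q'}\leq C\|F\|_q,\qquad 1\leq q\leq2.
\end{equation}
We call $F$ a \emph{test function} if $F=w^{1/2}f$ with $f\in\Sch$. In that case $\Phi F\in L^1$, the function $UF$ is bounded and continuous, and $UF(x,0)=F(x)$. Also $\widehat F\in L^1$, because $|t|^a(1+t^2)^{-N}$ is the Fourier transform of an integrable function for $a\geq0$ and large $N$.

The next lemma is the usual energy argument for finite speed of propagation.

\begin{lem}\label{speed}
If $F\in L^2$, then $UF(x,y)=0$ for almost every $y$ with $|y|<d_G(x,\supp F)$.
\end{lem}

\begin{proof}
By \eqref{HY} with $q=2$ and approximation, we may take $F=w^{1/2}f$ with $f\in C_c^\infty$. Fix $y$ and let $f_t=\F^{-1}(e^{it\ip{y}{\cdot}}\F f)\in\Sch$. Then $\partial_tf_t=T_yf_t$ and $UF(\cdot,y)=w^{1/2}f_1$. If $\phi$ is real, smooth, $G$-invariant and bounded with bounded derivatives, then
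\[
\frac{d}{dt}\int|f_t|^2e^{2\phi}d\mu_k=-2\int|f_t|^2e^{2\phi}\,\partial_y\phi\,d\mu_k .
\]
Hence $\|e^\phi f_1\|_{L^2(d\mu_k)}\leq e^{|y|\|\nabla\phi\|_\infty}\|e^\phi f\|_{L^2(d\mu_k)}$. By radial mollification this extends to $\phi=s\min\{d_G(\cdot,\supp f),r\}$. Taking $r>|y|$ and letting $s\to\infty$, we find that $f_1=0$ where $d_G(\cdot,\supp f)>r$.
\end{proof}

\section{A Path Expansion of the Dunkl Kernel}\label{paths}

A \emph{path} is a tuple $\omega=(\beta_1,\dots,\beta_n;t_1,\dots,t_n)$ with $n=n(\omega)\geq0$, $\beta_i\in R_+$ and $1>t_1>\dots>t_n>0$. The measure $d\omega$ is counting measure in $n$ and the $\beta_i$, and Lebesgue measure in the $t_i$. The \emph{trivial path}, with $n=0$, has mass one. Put $t_0=1$, $t_{n+1}=0$, $g_0=I$, $g_i=\sigma_{\beta_1}\cdots\sigma_{\beta_i}$, $g_\omega=g_n$, and
\begin{equation}\label{A}
A_\omega=\sum_{i=0}^n(t_i-t_{i+1})g_i=I+\sum_{i=1}^nt_i(g_i-g_{i-1}).
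\end{equation}
The first expression shows that $\|A_\omega\|\leq1$. If $x$ and $x+z$ lie in the same chamber, let
\[
b_\beta(t)=k(\beta)\frac{\ip{\beta}{z}}{\ip{\beta}{x+tz}},\qquad c_\omega(x,z)=\prod_{i=1}^nb_{\beta_i}(t_i).
\]

\begin{prop}\label{expansion}
If $x$ and $x+z$ lie in the same chamber, then
\[
\E(x+z,\xi)=\int c_\omega(x,z)\,e^{i\ip{A_\omega z}{\xi}}\,\E(g_\omega x,\xi)\,d\omega .
\]
Consequently, for $F\in L^2$,
\begin{equation}\label{Uexp}
UF(x+z,y)=\int c_\omega(x,z)\,UF(g_\omega x,y+A_\omega z)\,d\omega
\end{equation}
in $L^2(dy)$. For test functions this holds at every $y$.
\end{prop}

\begin{proof}
Let $\phi_g(t)=\E(g(x+tz),\xi)$. Apply \eqref{conj} to $\E(\cdot,\xi)$ in the direction $gz$, and substitute $\lambda=\pm g\beta$. Since $\sigma_{g\beta}g=g\sigma_\beta$, we get
\[
\phi_g'(t)=i\ip{gz}{\xi}\phi_g(t)+\sum_{\beta\in R_+}b_\beta(t)\phi_{g\sigma_\beta}(t).
\]
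Therefore
\[
\phi_g(t)=e^{it\ip{gz}{\xi}}\phi_g(0)+\sum_{\beta\in R_+}\int_0^te^{i(t-s)\ip{gz}{\xi}}b_\beta(s)\phi_{g\sigma_\beta}(s)\,ds.
\]
Iterate this identity, starting from $g=I$ and $t=1$. The remainder after $n$ steps is $O(C^n/n!)$, and the first formula follows. Multiplying it by $\Phi F(\xi)$ and inverting the Fourier transform gives \eqref{Uexp}.
\end{proof}

The matrices $A_\omega$ can be singular, but they are rarely close to being so.

\begin{lem}\label{det}
Let $N$ be a real matrix with $I+N$ invertible. Let $0<\vartheta<1$ and $0\leq b\leq b_0$. Then
\[
\iint_{n(\omega)+n(\omega')\geq1}b^{n(\omega)+n(\omega')}\,|\det(A_\omega+NA_{\omega'})|^{-\vartheta}\,d\omega\,d\omega'\leq Cb,
\]
where $C$ depends only on $R$, $N$, $\vartheta$ and $b_0$.
\end{lem}

\begin{proof}
Fix the two sequences of roots, of lengths $n$ and $n'$. Each $g_i-g_{i-1}=g_{i-1}(\sigma_{\beta_i}-I)$ has rank one. By \eqref{A}, the determinant is therefore a polynomial $P$ in the $n+n'$ times which is affine in each of them, and $P(0)=\det(I+N)$.

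Fix $\tau\in(\vartheta,1)$. For real $\alpha,\alpha'$ we have
\[
\int_0^1|\alpha+\alpha't|^{-\tau}dt\leq C_\tau|\alpha|^{-\tau}.
\]
This is clear if $|\alpha'|\leq|\alpha|/2$. Otherwise it follows from the bound $2(1-\tau)^{-1}|\alpha'|^{-\tau}$ for the integral. Integrating in one variable at a time, we obtain
\[
\int_{[0,1]^{n+n'}}|P|^{-\tau}\leq C_\tau^{n+n'}|P(0)|^{-\tau}.
\]
The ordered times fill a set of measure $(n!\,n'!)^{-1}$. By H\"older's inequality, the integral of $|P|^{-\vartheta}$ over this set is at most $C^{n+n'}(n!\,n'!)^{\vartheta/\tau-1}|P(0)|^{-\vartheta}$. Now multiply by $(b|R_+|)^{n+n'}$ and sum over $n+n'\geq1$.
\end{proof}

As a first consequence, $U$ is close to a translation at scales below the distance to $\W$.

\begin{lem}\label{local}
Let $1<q<\infty$. There is $\epsilon_0>0$ with the following property. Let $x\notin\W$, $0<\epsilon\leq\epsilon_0$ and $D=B(0,\epsilon\dist(x,\W))$. Then for every test function $F$ and every $g\in G$,
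\[
\|UF(gx,\cdot)-F(gx+\cdot)\|_{L^q(D)}\leq C\epsilon\|F^\sharp\|_{L^q(x+D)}.
\]
In particular, $\|UF(gx,\cdot)\|_{L^q(D)}\leq C\|F^\sharp\|_{L^q(x+D)}$.
\end{lem}

\begin{proof}
Let $X=\max_{g}\|UF(gx,\cdot)\|_{L^q(D)}$, which is finite. For $z\in D$ we have $A_\omega z\in D$ and $|c_\omega(gx,z)|\leq(C\epsilon)^{n(\omega)}$. Formula \eqref{Uexp} at $y=0$ reads
\[
F(gx+z)-UF(gx,z)=\int_{n(\omega)\geq1}c_\omega(gx,z)\,UF(g_\omega gx,A_\omega z)\,d\omega .
\]
By Minkowski's inequality and Lemma \ref{det} with $N=0$, the right side has $L^q(D)$ norm at most
\[
X\int_{n(\omega)\geq1}(C\epsilon)^{n(\omega)}|\det A_\omega|^{-1/q}d\omega\leq C\epsilon X.
\]
For small $\epsilon_0$ this gives $X\leq2\|F^\sharp\|_{L^q(x+D)}$, and the lemma follows.
\end{proof}

\section{Dyadic Cubes and Weights}\label{cubes}

For a cube $J$ of side $\ell(J)$, let $J^*$ be the concentric cube of side $4d\,\ell(J)$. Put
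\[
[F]_{r,J}=\Big(\frac1{|J|}\int_J|F|^r dx\Big)^{1/r},\qquad a_J=\frac{\ell(J)}{\ell(J)+\dist(J,\W)},
\]
with the essential supremum if $r=\infty$. A \emph{cell} of $J$ is a non-empty set of the form
\[
B=\{x\in J:\ 2^{n_\lambda}\leq\pm\ip{\lambda}{x}<2^{n_\lambda+1}\text{ for all }\lambda\in R_+\},
\]
with one sign and one integer $n_\lambda$ chosen for each $\lambda$. The cells are convex and partition $J\setminus\W$. If $x$ and $x+z$ lie in the same cell, then
\begin{equation}\label{cellbound}
|c_\omega(x,z)|\leq(\max k)^{n(\omega)}.
\end{equation}

\begin{lem}\label{cells}
For $\epsilon>0$, the cells of $J$ satisfy $\sum_B|B|^\epsilon\leq C_\epsilon|J|^\epsilon$.
\end{lem}

\begin{proof}
For every $\lambda$ we have $|B|\leq C|J|\min\{1,2^{n_\lambda}/\ell(J)\}$, and only boundedly many $n_\lambda$ with $2^{n_\lambda}>\ell(J)$ occur. Take the geometric mean over $\lambda\in R_+$ and sum the geometric series.
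\end{proof}

\begin{lem}\label{sum}
Let $1/p=1/p_1+1/p_2$, $0<t_i<p_i<\infty$ and $t>p$. For each dyadic cube $J$, let $H_J$ be a function supported in $J$ such that
\[
[H_J]_{t,J}\leq a_J[G_1]_{t_1,J^*}[G_2]_{t_2,J^*}.
\]
Then $\|\sum_J|H_J|\|_p\leq C\|G_1\|_{p_1}\|G_2\|_{p_2}$.
\end{lem}

\begin{proof}
Let $0<\epsilon<1$. For $x\in J$ we have $a_J^\epsilon\leq C\sum_\lambda(\ell(J)/|\ip{\lambda}{x}|)^\epsilon$. Hence the sum of $a_J^\epsilon|J|$ over the dyadic cubes of side $\ell$ inside a dyadic cube $J_0$ is at most $C(\ell/\ell(J_0))^\epsilon|J_0|$. This gives the Carleson condition $\sum_{J\subset J_0}a_J^\epsilon|J|\leq C|J_0|$. It also holds for $\epsilon=1$, since $a_J\leq1$. Applying it to the maximal dyadic cubes inside the level sets of a function $h\geq0$, we get
\begin{equation}\label{carleson}
\sum_Ja_J^\epsilon|J|\inf_Jh\leq C\int h\,dx,\qquad0<\epsilon\leq1.
\end{equation}

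Let $M_sG=(M|G|^s)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator, and let $h=M_{t_1}G_1\cdot M_{t_2}G_2$. Then $\|h\|_p\leq C\|G_1\|_{p_1}\|G_2\|_{p_2}$. If $p\leq1$, then by \eqref{carleson}
\[
\Big\|\sum_J|H_J|\Big\|_p^p\leq\sum_Ja_J^p|J|\inf_Jh^p\leq C\|h\|_p^p .
\]
If $p>1$, then $t'<p'$. For $0\leq H\in L^{p'}$ we obtain
\[
\sum_J\int|H_J|H\leq\sum_Ja_J|J|\inf_J(h\,M_{t'}H)\leq C\|h\|_p\|H\|_{p'}.\qedhere
\]
\end{proof}

The next lemma explains the constant \eqref{kappa}. For a cube $Q$ with centre $x_Q$, let $w_Q=\prod_{\lambda\in R}(|\ip{\lambda}{x_Q}|+\ell(Q))^{k(\lambda)}$.

\begin{lem}\label{power}
If $\delta\in\R$ and $1/s>\Lambda_k\max\{\delta,0\}$, then $[w^{-\delta}]_{s,Q}\leq Cw_Q^{-\delta}$ for all cubes $Q$.
\end{lem}

\begin{proof}
As $w\leq Cw_Q$ on $Q$, we may assume that $a=s\delta\Lambda_k\in(0,1)$. We use Ball's form of the Brascamp--Lieb inequality \cite{Ball}: if $u_i$ are unit vectors, $\nu_i>0$ and $\sum\nu_i\,u_i\otimes u_i=I$, then
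\[
\int_{\R^d}\prod_ih_i(\ip{u_i}{x})^{\nu_i}dx\leq\prod_i\Big(\int_\R h_i\Big)^{\nu_i}\qquad(h_i\geq0).
\]
Take $u_i=\lambda/\sqrt2$ and $\nu_i=2k(\lambda)/\Lambda_k$ for the positive roots with $k(\lambda)>0$. The resulting sum is at most $I$, so it can be completed to $I$ with further vectors. Then $\sum\nu_i=d$.

Let $h_i$ be the indicator of the interval $\ip{u_i}{Q}$, multiplied by $|t|^{-a}$ if $u_i$ comes from a root. In the latter case $\int h_i\leq C\ell(Q)(|\ip{u_i}{x_Q}|+\ell(Q))^{-a}$. We conclude that $\int_Qw^{-s\delta}\leq C|Q|w_Q^{-s\delta}$.
\end{proof}

\section{Statements of Main Theorems}\label{statements}

Let $L$ be a real $d\times d$ matrix such that $L$ and $I+L$ are invertible, and let $\Gamma=\{(\xi,L\xi):\xi\in\R^d\}$. This is the usual non-degeneracy condition, and no compatibility between $L$ and $G$ is required. Let $\M$ be the Fr\'echet space of all $m\in C^\infty(\R^{2d}\setminus\Gamma)$ satisfying \eqref{class} for every $\alpha$. It contains the Coifman--Meyer symbols, and also $m_0(\eta-L\xi)$ for every smooth Mikhlin symbol $m_0$. For $f_1,f_2\in\Sch$, the \emph{bilinear Dunkl multiplier} is
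\[
\mathcal T_m(f_1,f_2)(x)=\int_{\R^{2d}}m(\xi,\eta)\F f_1(\xi)\F f_2(\eta)E_k(ix,\xi)E_k(ix,\eta)\,d\mu_k(\xi)d\mu_k(\eta).
\]
From now on $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$. We put
\[
(\theta_1,\theta_2,\theta_3)=\Big(\frac1{p_1},\frac1{p_2},1-\frac1p\Big).
\]

The classical result that we use is the following. It is due to \cite{MTT} for $d=1$, and it is the scalar bilinear case of \cite[Theorem 2]{BM} for all $d$.

\begin{thm}[\cite{MTT,BM}]\label{euclid}
If $p>2/3$, then $\|\bT_m(F_1,F_2)\|_p\leq C\|F_1\|_{p_1}\|F_2\|_{p_2}$ for all $F_1,F_2\in\Sch$, uniformly for $m$ in bounded subsets of $\M$.
\end{thm}

\subsection{Multipliers singular along a subspace}

\begin{thm}\label{main}
Let $G$ be any finite reflection group and $k\geq0$.
\begin{enumerate}[label=(\roman*)]
\item If \eqref{range} holds, then for every $m\in\M$ and all $f_1,f_2\in\Sch$,
\begin{equation}\label{est}
\|\mathcal T_m(f_1,f_2)\|_{L^p(d\mu_k)}\leq C\|f_1\|_{L^{p_1}(d\mu_k)}\|f_2\|_{L^{p_2}(d\mu_k)}.
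\end{equation}
\item Suppose that $G$ acts irreducibly, or that $L$ is a multiple of the identity. If \eqref{est} holds for every $m\in\M$, with $C$ depending on $m$, then the three numbers in \eqref{range} lie in $[-\varkappa,\varkappa/2]$.
\end{enumerate}
\end{thm}

For instance, an irreducible group with Coxeter number $h$ and constant multiplicity $k$ has $\varkappa=1/(1+kh)$. The estimate $L^2\times L^2\to L^1$ holds in every case.

\subsection{Weighted inequalities}

\begin{defn}
A triple of weights $(v_1,v_2,v)$ is \emph{admissible} if $v_1$ and $v_2$ are $G$-invariant and there are $s_1,s_2,s_3\in(0,\infty]$ such that
\[
\sum_{i=1}^3\max\Big\{\theta_i+\frac1{s_i},\frac12\Big\}<2,\qquad \sup_Q\,[v_1^{-1}]_{s_1,Q}[v_2^{-1}]_{s_2,Q}[v]_{s_3,Q}<\infty,
\]
where the supremum is over all cubes. A weight is \emph{tame} if its values at $x$ and $x'$ are uniformly comparable whenever $|x-x'|<\frac12\dist(x,\W)$.
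\end{defn}

Products of powers of $|x|$ and of the $|\ip{\lambda}{x}|$ are tame.

\begin{thm}\label{weighted}
Let $(v_1,v_2,v)$ be admissible and $m\in\M$. For $f_1,f_2\in\Sch$ write $F_i=w^{1/2}f_i$.
\begin{enumerate}[label=(\roman*)]
\item We have
\[
\big\|v\,\big(w\,\mathcal T_m(f_1,f_2)-\bT_m(F_1,F_2)\big)\big\|_p\leq C\|v_1F_1\|_{p_1}\|v_2F_2\|_{p_2}.
\]
\item If $v_1$ and $v_2$ are tame, then
\[
\|v\,w\,\mathcal T_m(f_1,f_2)\|_p\leq C\|v_1F_1\|_{p_1}\|v_2F_2\|_{p_2}.
\]
\end{enumerate}
\end{thm}

By (i), for admissible weights the Dunkl inequality in (ii) is \emph{equivalent} to the corresponding classical one, symbol by symbol. Weighted bounds for $\bT_m$, such as those of \cite{CDO}, therefore transfer to $\mathcal T_m$.

\subsection{The bilinear Hilbert transform in rank one}

Let $d=1$ and $k>0$, so that $w=c|x|^{2k}$ and $\varkappa=1/(2k+1)$. The \emph{Dunkl bilinear Hilbert transform} $\mathcal H_k$ is $\mathcal T_m$ with $m(\xi,\eta)=\sgn(\xi-\eta)$.

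\begin{thm}\label{bht}
If $k\geq1/2$, then $\mathcal H_k$ satisfies \eqref{est} if and only if
\begin{equation}\label{triangle}
p_1>\frac{2k+1}{k+1},\qquad p_2>\frac{2k+1}{k+1},\qquad p<\frac{2k+1}{2k}.
\end{equation}
If $0<k<1/2$, then \eqref{triangle} is still necessary, and it is sufficient when $p>2/3$.
\end{thm}

\begin{rem}
We do not decide the boundary of the range in Theorem \ref{main}, and we make no attempt to reduce the smoothness of $m$. The restriction $p>2/3$ in Theorem \ref{bht} is inherited from Theorem \ref{euclid}. For $k\geq1/2$ it follows from \eqref{triangle}.
\end{rem}

\section{Proofs of the Weighted Inequalities}\label{proofweighted}

For test functions $F_i=w^{1/2}f_i$, put $\bS_m(F_1,F_2)=w\,\mathcal T_m(f_1,f_2)$. The definitions give
\begin{equation}\label{SU}
\bS_m(F_1,F_2)(x)=\bT_m\big(UF_1(x,\cdot),UF_2(x,\cdot)\big)(0).
\end{equation}

We first split the symbol into scales. Let $K$ be the distribution on $\R^{2d}$ with $\bT_m(V_1,V_2)(0)=\ip{K}{V_1\otimes V_2}$. Fix a radial $\varphi\in C_c^\infty(\R^{2d})$ supported in $B(0,1/2)$ and equal to $1$ on $B(0,1/4)$. Let $m^j$ be the symbol with kernel $\varphi(2^{-j}\cdot)K$, and let $m_j=m^j-m^{j-1}$. Thus $m^j=m*2^{2dj}\Psi(2^j\cdot)$, where $\Psi$ is a Schwartz function with integral one and vanishing higher moments. The $m^j$ form a bounded set in $\M$, and
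\begin{equation}\label{mj}
|m_j(\xi,\eta)|\leq C(1+2^j|\eta-L\xi|)^{-d-1}.
\end{equation}
To see this, consider a point at distance $r$ from $\Gamma$. If $2^jr\leq1$, put all derivatives on $\Psi$. If $2^jr>1$, cut $m$ smoothly to the ball of radius $r/2$ about the point. The outer part is controlled by the rapid decay of $\Psi$. For the inner part, put the derivatives on $m$ for the first claim, and use Taylor's formula and the vanishing moments for \eqref{mj}.

Write $\bT_j=\bT_{m_j}$ and $\bS_j=\bS_{m_j}$. By \eqref{mj}, the form $\bT_j(V_1,V_2)(0)$ is bounded on $L^2\times L^2$. By the support of its kernel, it depends only on the restrictions of $V_1,V_2$ to $B(0,2^j)$. In particular, \eqref{SU} defines $\bS_j(F_1,F_2)$ for all $F_i\in L^2$.

As $j\to\infty$, we have $m^j\to m$ boundedly outside $\Gamma$. As $j\to-\infty$, we have $m^j-m^j(0)\to0$ boundedly, and $\bS_m=\bT_m$ for constant symbols. Hence, for test functions and pointwise,
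\begin{equation}\label{series}
\bS_m-\bT_m=\sum_{j\in\mathbb Z}(\bS_j-\bT_j),\qquad \bS_{m^{j_0}}-\bT_{m^{j_0}}=\sum_{j\leq j_0}(\bS_j-\bT_j).
\end{equation}

\begin{lem}\label{twisted}
Let $1<q_i\leq2$ with $\sum_{i=1}^31/q_i=2$, and let $V_1,V_2\in L^2$. For matrices $A,A'$ with $A+L^TA'$ invertible, put
\[
I(z)=\bT_j\big(V_1(\cdot+Az),V_2(\cdot+A'z)\big)(0).
\]
Then $\|I\|_{q_3'}\leq C2^{-jd}|\det(A+L^TA')|^{-1/q_3'}\|\widehat V_1\|_{q_1'}\|\widehat V_2\|_{q_2'}$.
\end{lem}

\begin{proof}
Substituting $\eta=L\xi+\zeta$, we get
\[
I(z)=(2\pi)^{-d}\int e^{i\ip{A'z}{\zeta}}\int h_\zeta(\xi)e^{i\ip{(A+L^TA')z}{\xi}}\,d\xi\,d\zeta,
\]
where $h_\zeta(\xi)=m_j(\xi,L\xi+\zeta)\widehat V_1(\xi)\widehat V_2(L\xi+\zeta)$. Since $1/q_1'+1/q_2'=1/q_3$, estimate \eqref{mj} gives
\[
\|h_\zeta\|_{q_3}\leq C(1+2^j|\zeta|)^{-d-1}\|\widehat V_1\|_{q_1'}\|\widehat V_2\|_{q_2'}.
\]
Apply the Hausdorff--Young inequality to the inner integral, change variables in $z$, and integrate in $\zeta$.
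\end{proof}

The following estimate at a single scale is the main step.

\begin{prop}\label{single}
Let $1<r_i<2$ with $\sum_{i=1}^31/r_i<2$. Let $J$ be a dyadic cube of side $\ell=2^j$, let $F_1,F_2$ be test functions, and put $\mathcal A_J=[F_1^\sharp]_{r_1,J^*}[F_2^\sharp]_{r_2,J^*}$. Then
\begin{align}
[\bS_j(F_1,F_2)]_{r_3',J}+[\bT_j(F_1,F_2)]_{r_3',J}&\leq C\mathcal A_J,\label{far}\\
[(\bS_j-\bT_j)(F_1,F_2)]_{r_3',J}&\leq Ca_J\mathcal A_J.\label{near}
\end{align}
\end{prop}

\begin{proof}
Choose $q_i\in(1,r_i)$ with $\sum1/q_i=2$. Note that $1+1/q_3'=1/q_1+1/q_2$, so that
\begin{equation}\label{scaling}
|J|^{-1-1/q_3'}\|F_1^\sharp\|_{L^{q_1}(J^*)}\|F_2^\sharp\|_{L^{q_2}(J^*)}\leq C\mathcal A_J .
\end{equation}

\noindent\underline{Proof of \eqref{far}.}
By Lemma \ref{speed}, replacing $F_i$ by $F_i\chi_{\mathcal O(3J)}$ changes neither $\bS_j(F_1,F_2)$ nor $\bT_j(F_1,F_2)$ on $J$. After this replacement, $\|F_i\|_{q_i}\leq C\|F_i^\sharp\|_{L^{q_i}(J^*)}$. The bound for $\bT_j$ follows from Lemma \ref{twisted} with $A=A'=I$, the Hausdorff--Young inequality and \eqref{scaling}.

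Let $B$ be a cell of $J$, fix $x\in B$, and put $V^i_g=UF_i(gx,\cdot)$. By \eqref{SU} and \eqref{Uexp}, for $x+z\in B$ we have
\begin{equation}\label{double}
\bS_j(F_1,F_2)(x+z)=\iint c_\omega(x,z)c_{\omega'}(x,z)I_{\omega,\omega'}(z)\,d\omega\,d\omega',
\end{equation}
where
\[
I_{\omega,\omega'}(z)=\bT_j\big(V^1_{g_\omega}(\cdot+A_\omega z),V^2_{g_{\omega'}}(\cdot+A_{\omega'}z)\big)(0).
\]
We apply Minkowski's inequality, and then \eqref{cellbound}, Lemma \ref{twisted}, \eqref{HY} and Lemma \ref{det} with $N=L^T$. This gives
\[
\|\bS_j(F_1,F_2)\|_{L^{q_3'}(B)}\leq C|J|^{-1}\|F_1\|_{q_1}\|F_2\|_{q_2}\leq C|J|^{1/q_3'}\mathcal A_J,
\]
uniformly in $B$. Since $r_3'<q_3'$, H\"older's inequality and Lemma \ref{cells} yield
\[
\int_J|\bS_j(F_1,F_2)|^{r_3'}\leq C\big(|J|^{1/q_3'}\mathcal A_J\big)^{r_3'}\sum_B|B|^{1-r_3'/q_3'}\leq C|J|\mathcal A_J^{r_3'}.
\]

\noindent\underline{Proof of \eqref{near}.}
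In view of \eqref{far}, we may assume that $a_J$ is small. We return to the untruncated $F_i$. Let $x$ be the centre of $J$ and $D=B(0,(\sqrt d+1)\ell)$, so that $x+D\subset J^*$. Put
\[
V^i_g=\chi_D\,UF_i(gx,\cdot),\qquad P^i=\chi_D\,F_i(x+\cdot).
\]
Lemma \ref{local} applies with $\epsilon\leq Ca_J$ and gives
\begin{equation}\label{VP}
\|V^i_g\|_{q_i}\leq C\|F_i^\sharp\|_{L^{q_i}(J^*)},\qquad\|V^i_I-P^i\|_{q_i}\leq Ca_J\|F_i^\sharp\|_{L^{q_i}(J^*)}.
\end{equation}

If $x+z\in J$ and $|y|<\ell$, then $y+A_\omega z\in D$. Hence \eqref{double} holds for $x+z\in J$ with these truncated $V^i_g$, and now $|c_\omega(x,z)|\leq(Ca_J)^{n(\omega)}$. By Lemmas \ref{twisted} and \ref{det}, the Hausdorff--Young inequality, \eqref{VP} and \eqref{scaling}, the part of \eqref{double} with $n(\omega)+n(\omega')\geq1$ has $L^{q_3'}(J)$ norm at most $Ca_J|J|^{1/q_3'}\mathcal A_J$.

The two trivial paths contribute $\bT_j(V^1_I,V^2_I)(z)$, whereas $\bT_j(F_1,F_2)(x+z)=\bT_j(P^1,P^2)(z)$. The difference is
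\[
\bT_j(V^1_I-P^1,V^2_I)(z)+\bT_j(P^1,V^2_I-P^2)(z).
\]
It obeys the same bound, by Lemma \ref{twisted} with $A=A'=I$ and \eqref{VP}. Since $r_3'<q_3'$, this proves \eqref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Choose $r_i$ with $1/r_i>\max\{\theta_i+1/s_i,1/2\}$ and $\sum1/r_i<2$. Then $1<r_i<2$. Define
\[
\frac1{t_i}=\frac1{r_i}-\frac1{s_i}\quad(i=1,2),\qquad\frac1t=\frac1{r_3'}+\frac1{s_3},
\]
so that $t_i<p_i$ and $t>p$. Suppose that the functions $H_J$ are supported in $J$ and satisfy $[H_J]_{r_3',J}\leq Ca_J\mathcal A_J$. By H\"older's inequality and admissibility,
\[
[vH_J]_{t,J}\leq Ca_J[v_1F_1^\sharp]_{t_1,J^*}[v_2F_2^\sharp]_{t_2,J^*}.
\]
Lemma \ref{sum} and the $G$-invariance of $v_1,v_2$ then give
\begin{equation}\label{sumw}
\Big\|v\sum_J|H_J|\Big\|_p\leq C\|v_1F_1\|_{p_1}\|v_2F_2\|_{p_2}.
\end{equation}
Part (i) follows from \eqref{series} and \eqref{near}, with $H_J=\chi_J(\bS_j-\bT_j)(F_1,F_2)$ for $\ell(J)=2^j$.

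For (ii), call a dyadic cube $J$ \emph{remote} if $\dist(J,\W)\geq8d^{3/2}\ell(J)$. Dyadic subcubes of remote cubes are remote. The maximal remote cubes $Q$ form a Whitney decomposition of $\R^d\setminus\W$. The cubes $Q^*$ have bounded overlap, and a tame weight is comparable to a constant on each of them. Write $\ell(Q)=2^{j(Q)}$ and $\ell(J)=2^j$. By \eqref{series}, outside $\W$ we have
\begin{equation}\label{three}
\bS_m=\sum_Q\chi_Q\bT_{m^{j(Q)}}+\sum_{J\text{ remote}}\chi_J(\bS_j-\bT_j)+\sum_{J\text{ not remote}}\chi_J\bS_j .
\end{equation}
If $J$ is not remote, then $a_J\geq c$. So the last two sums are covered by Proposition \ref{single} and \eqref{sumw}.

Consider the first sum. On $Q$ we may multiply each $F_i$ by a smooth cutoff supported in $3Q$ and equal to $1$ near $2Q$. The products lie in $C_c^\infty$. Admissibility implies $p>2/3$ and, by Lebesgue differentiation, $v\leq Cv_1v_2$ almost everywhere. Theorem \ref{euclid} and tameness therefore give
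\[
\|v\,\bT_{m^{j(Q)}}(F_1,F_2)\|_{L^p(Q)}\leq C\|v_1F_1\|_{L^{p_1}(3Q)}\|v_2F_2\|_{L^{p_2}(3Q)}.
\]
Raise this to the power $p$ and sum over $Q$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Put
\begin{equation}\label{deltas}
\begin{gathered}
\delta_1=\theta_1-\tfrac12,\qquad\delta_2=\theta_2-\tfrac12,\qquad\delta_3=\theta_3=-\delta_1-\delta_2,\\
v_1=w^{\delta_1},\qquad v_2=w^{\delta_2},\qquad v=v_1v_2=w^{-\delta_3}.
\end{gathered}
\end{equation}
For these tame weights, the inequality in Theorem \ref{weighted} (ii) is exactly \eqref{est}. It remains to check that they are admissible. Let
\begin{equation}\label{us}
u_1=\frac12+\frac{\delta_1}{\varkappa},\qquad u_2=\frac12+\frac{\delta_2}{\varkappa},\qquad u_3=\frac{\delta_3}{\varkappa}.
\end{equation}
Then $u_1+u_2+u_3=1$, and \eqref{range} says that $-1/2<u_i<1$ for all $i$. This implies
\begin{equation}\label{hex}
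\sum_{i=1}^3\max\{u_i,1/2\}<2,
\end{equation}
as one sees by considering which of the $u_i$ exceed $1/2$. Since $1+\Lambda_k=1/\varkappa$, we have
\begin{equation}\label{tau}
\theta_i+\Lambda_k\max\{\delta_i,0\}=\max\{\theta_i,u_i\}.
\end{equation}
This number equals $u_i$ if $\delta_i>0$, and it is at most $1/2$ otherwise. Hence the first condition of admissibility holds if each $1/s_i$ is slightly larger than $\Lambda_k\max\{\delta_i,0\}$. The second follows from Lemma \ref{power}, because $\delta_1+\delta_2+\delta_3=0$.
\end{proof}

\section{Proof of the Sharpness of the Range}\label{proofsharp}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The best constant in \eqref{est} is a finite quasi-seminorm on $\M$. It is lower semicontinuous by Fatou's lemma. By Baire's theorem, it is bounded on bounded sets. With $\delta_i$ as in \eqref{deltas} and $\delta^\pm=\max\{\pm\delta,0\}$, we first prove that
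\begin{equation}\label{nec}
\delta_1^-+\delta_2^-\leq\frac d{d_k},\qquad\delta_1^++\delta_2^+\leq\frac d{2d_k}.
\end{equation}
These inequalities place $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$ in $[-d/d_k,d/(2d_k)]$, which settles the irreducible case.

Let $\rho$ be large. Call a symbol $\sigma$ \emph{adapted} if it is supported where $|\xi|+|\eta|\leq C$ and $|\eta-L\xi|\leq C/\rho$, and satisfies $|\partial^\alpha\sigma|\leq C_\alpha\rho^{|\alpha|}$. Here the constants are independent of $\rho$. Such symbols form a bounded set in $\M$. Put
\[
I_\sigma(x)=\int_{\R^{2d}}\sigma(\xi,\eta)E_k(ix,\xi)E_k(ix,\eta)\,d\mu_k(\xi)d\mu_k(\eta).
\]
We test \eqref{est} on $f_i=e^{-z_i|x|^2/2}$, where $z_i=1$ if $\delta_i\geq0$, and $z_i=\rho^{-2}+\sqrt{-1}\,\rho^{-1}$ if $\delta_i<0$. In the second case $|z_i|^{-1}$ is comparable to $\rho$, $0<\operatorname{Re}(1/z_i)\leq1$, and $\|f_i\|_{L^{p_i}(d\mu_k)}=c\rho^{d_k/p_i}$. If $\sigma$ is adapted, then so is
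\[
m(\xi,\eta)=\sigma(\xi,\eta)\,e^{|\xi|^2/(2z_1)}e^{|\eta|^2/(2z_2)}.
\]
By \eqref{gauss}, $\mathcal T_m(f_1,f_2)=z_1^{-d_k/2}z_2^{-d_k/2}I_\sigma$. Thus every adapted $\sigma$ satisfies
\begin{equation}\label{upper}
\|I_\sigma\|_{L^p(d\mu_k)}\leq C\rho^{-d_k(\delta_1^-+\delta_2^-)}.
\end{equation}
Fix $\phi\in C_c^\infty(\R^d)$ with $0\leq\phi\leq1$ and $\phi=1$ on the unit ball.

\smallskip\noindent\underline{The first inequality in \eqref{nec}.}
Take $\sigma=\phi(\xi)\phi(\rho(\eta-L\xi))$. On its support, $\operatorname{Re}\big(E_k(ix,\xi)E_k(ix,\eta)\big)\geq1/2$ for $|x|\leq c$. Moreover $\rho^d\iint\sigma\,d\mu_kd\mu_k$ has a positive limit as $\rho\to\infty$, because $L$ is invertible. Hence $\|I_\sigma\|_{L^p(d\mu_k)}\geq c\rho^{-d}$, and we compare with \eqref{upper}.

\smallskip\noindent\underline{The second inequality in \eqref{nec}.}
Choose closed balls $B_0$ and $B_1$ such that $2B_0$, $B_1$ and $LB_1$ do not meet $\W$. Let $\chi\in C_c^\infty(2B_0)$ equal $1$ on $B_0$. For $\zeta\in B_1\cup LB_1$ put
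\[
\psi_\zeta(x)=w(x)^{-1/2}\chi(x/\rho)e^{i\ip{x}{\zeta}},\qquad h_\zeta(\xi)=\phi\big(\rho(\xi-\zeta)/N\big)\F\psi_\zeta(\xi),
\]
where $N$ will be fixed shortly. By \eqref{conj}, for unit vectors $y$,
\[
\|(T_y-i\ip{y}{\zeta})\psi_\zeta\|_{L^2(d\mu_k)}\leq C\rho^{d/2-1}.
\]
Plancherel's theorem then gives $\|\F^{-1}h_\zeta-\psi_\zeta\|_{L^2(d\mu_k)}\leq CN^{-1}\rho^{d/2}$. By Chebyshev's inequality we can fix $N$, independently of $\rho$ and $\zeta$, so that
\begin{equation}\label{packet}
w^{1/2}|\F^{-1}h_\zeta|\geq\tfrac12\quad\text{on at least three quarters of }\rho B_0.
\end{equation}

Apply \eqref{conj} to $\E(x,\cdot)$. By induction and \eqref{bound}, $|\partial_\xi^\alpha\E(x,\xi)|\leq C_\alpha(1+|x|)^{|\alpha|}$ for $\xi$ in any compact set disjoint from $\W$. Hence $|\partial^\alpha h_\zeta|\leq C_\alpha\rho^{d+|\alpha|}$ for large $\rho$. Take $\rho^{-1}$-separated points $\zeta_1,\dots,\zeta_n\in B_1$ with $n\geq c\rho^d$. For every choice of signs, the symbol
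\[
\sigma(\xi,\eta)=\rho^{-2d}\sum_{\nu=1}^n\pm h_{\zeta_\nu}(\xi)h_{L\zeta_\nu}(\eta)
\]
is adapted, since the supports have bounded overlap. We have
\[
I_\sigma=\rho^{-2d}\sum_{\nu=1}^n\pm\F^{-1}h_{\zeta_\nu}\cdot\F^{-1}h_{L\zeta_\nu}.
\]
By \eqref{packet}, each product has modulus at least $1/(4w)$ on half of $\rho B_0$. So on at least a third of $\rho B_0$, at least $n/4$ of the products are this large. On $\rho B_0$ the weight $w$ is comparable to $\rho^{\gamma_k}$. By Khintchine's inequality, some choice of signs gives
\[
\|I_\sigma\|_{L^p(d\mu_k)}\geq c\rho^{-2d+d/2-\gamma_k+d_k/p}=c\rho^{d_k(\delta_1+\delta_2)-d/2}.
\]
Comparing with \eqref{upper} completes the proof of \eqref{nec}.

\smallskip
Finally, let $L$ be scalar and $G$ arbitrary. Write $x=(x',x'')$, where $x'$ lies in the span of a component of $R$ attaining $\varkappa$ and $x''$ in its orthogonal complement. Both $E_k$ and $\mu_k$ factor accordingly. Carry out the constructions above in the first variable. Multiply the symbols by $\phi(\rho\xi'')\phi(\rho\eta'')$ and the functions by $e^{-|x''|^2/(2\rho^2)}$. The new symbols again form a bounded set in $\M$. By dilation invariance, the second variable contributes to the ratio of the two sides of \eqref{est} a positive factor independent of $\rho$. Thus \eqref{nec} holds with $\varkappa$ in place of $d/d_k$.
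\end{proof}

\section{Proof of the Theorem on the Bilinear Hilbert Transform}\label{proofbht}

In this section $d=1$, $L=1$ and $m=\sgn(\xi-\eta)$. We use the notation \eqref{deltas} and \eqref{us}, in which \eqref{triangle} reads $u_1,u_2,u_3<1$. Up to a non-zero constant,
\[
\bT_m(F_1,F_2)(x)=\mathrm{p.v.}\int F_1(x+y)F_2(x-y)\,\frac{dy}{y}.
\]
The kernel is explicit (see \cite{Rosler}). We have $\E(x,\xi)=\varepsilon(x\xi)$, where
\begin{equation}\label{bessel}
\begin{aligned}
\varepsilon(s)&=\tfrac12|s|^{1/2}\big(J_{k-1/2}(|s|)+i\sgn(s)J_{k+1/2}(|s|)\big)\\
&=(2\pi)^{-1/2}e^{i(s-\sgn(s)k\pi/2)}+O(|s|^{-1}).
\end{aligned}
\end{equation}
Also, $E_k(ix,\cdot)$ is the Fourier transform of a probability measure on $[-|x|,|x|]$.

\begin{lem}\label{rankone}
Let $F\in L^2(\R)$ and $c_0=1/48$.
\begin{enumerate}[label=(\roman*)]
\item For $1<q<\infty$, $\|UF(x,\cdot)\|_q\leq C_q\|F\|_q$ uniformly in $x$.
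\item If $\supp F\subset[-c_0,c_0]$ and $|x|\leq c_0$, then $|UF(x,y)|\leq C\|F\|_1$ for almost every $|y|\geq4c_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Define $WF$ by $\widehat{WF}=\Phi F$. Let $H_\nu$ be the Hankel transform on $(0,\infty)$ with kernel $\sqrt{x\xi}J_\nu(x\xi)$. Then $W$ acts as $H_{-1/2}H_{k-1/2}$ on even functions and as $H_{1/2}H_{k+1/2}$ on odd functions. By Guy's transplantation theorem \cite{Guy}, $H_\mu H_\nu$ is bounded on $L^q(0,\infty)$ for $\mu,\nu\geq-1/2$ and $1<q<\infty$. So $W$ is bounded on $L^q$.

The standard expansions of Bessel functions at $0$ and at $\infty$ give $\varepsilon(s)=\varepsilon_+(s)e^{is}+\varepsilon_-(s)e^{-is}$ with Mikhlin symbols $\varepsilon_\pm$. Hence $\varepsilon(x\,\cdot)$ is an $L^q$ Fourier multiplier, uniformly in $x$. Up to a constant, $UF(x,\cdot)$ is this multiplier applied to $WF$.

(ii) We have $\E(x,\xi)\Phi F(\xi)=|\xi|^{2k}\int e^{is\xi}d\nu(s)$, where the measure $\nu$ is supported in $[-2c_0,2c_0]$ and has total variation at most $C\|F\|_1$. Away from the origin, the Fourier transform of $|\xi|^{2k}$ is a multiple of $|y|^{-2k-1}$.
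\end{proof}

\begin{proof}[Proof of Theorem \ref{bht}]
\underline{Sufficiency.}
Assume \eqref{triangle} and $p>2/3$. We estimate the three sums in \eqref{three}, multiplied by $v$. The first is treated as before.

For the second, note that $-1/2<\theta_i<1$. As in \eqref{hex}, we can choose $r_i$ with $1/r_i>\max\{\theta_i,1/2\}$ and $\sum1/r_i<2$. The weights are comparable to constants on $J^*$ when $J$ is remote. So \eqref{near} and Lemma \ref{sum} apply, with $t=r_3'$ and $t_i=r_i$.

For the third sum we again use Lemma \ref{sum}. By dilation invariance and Lemma \ref{speed}, it suffices to find $t>p$ and $t_i<p_i$ such that
\begin{equation}\label{goal}
\|v\,\bS_0(F_1,F_2)\|_{L^t(J)}\leq C\|v_1F_1\|_{t_1}\|v_2F_2\|_{t_2}.
\end{equation}
Here $J$ is a unit interval within bounded distance of the origin, and the $F_i$ are bounded and supported in $\mathcal O(3J)$. For our symbol,
\[
\bT_0(V_1,V_2)(0)=\int K_0(y)V_1(y)V_2(-y)\,dy,
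\]
where $K_0$ is bounded and supported in $4c_0\leq|y|\leq1/2$.

The function $I$ in Lemma \ref{twisted} now satisfies $|I(z)|\leq C(|V_1|*|V_2|)((A+A')z)$. By Young's inequality,
\[
\|I\|_{q_3'}\leq C|A+A'|^{-1/q_3'}\|V_1\|_{q_1}\|V_2\|_{q_2}
\]
for \emph{all} $q_i\in(1,\infty)$ with $\sum1/q_i=2$. Use this and Lemma \ref{rankone} (i) in the proof of \eqref{far}, in place of Lemma \ref{twisted} and \eqref{HY}. We obtain
\begin{equation}\label{young}
\|\bS_0(F_1,F_2)\|_{L^{r_3'}(J)}\leq C\|F_1\|_{r_1}\|F_2\|_{r_2}\quad\text{if }1<r_i<\infty,\ \sum_{i=1}^3\frac1{r_i}<2.
\end{equation}

Put $\tau_i=\max\{\theta_i,u_i\}$, so that $\tau_i<1$. By H\"older's inequality, Lemma \ref{power} and \eqref{tau}, an unweighted bound with exponents $r_i$ implies \eqref{goal} whenever $1/r_i>\tau_i$ for all $i$. If the $i$-th input, or the output for $i=3$, is restricted to $|x|\geq c_0$, then its weight is comparable to $1$ and $1/r_i>\theta_i$ is enough. We distinguish three cases, splitting each $F_i$ at $|x|=c_0$ in the last two.

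\emph{The output is restricted to $|x|\geq c_0$.} To use \eqref{young} we need $\tau_1+\tau_2+\max\{\theta_3,0\}<2$. This is clear if $\theta_3\leq0$. Otherwise one of $\delta_1,\delta_2$ is negative, say $\delta_2$, and then $\tau_2+\theta_3=\theta_2+\theta_3<1$.

\emph{The output is restricted to $|x|<c_0$ and both inputs to $|x|\geq c_0$.} We need $\theta_1+\theta_2+\max\{\tau_3,0\}<2$. If $\theta_3\leq0$, then $\tau_3\leq0$. Otherwise $\theta_1+\theta_2<1$.

\emph{The output and one input, say $F_1$, are restricted to $|x|<c_0$.} By both parts of Lemma \ref{rankone}, $|\bS_0(F_1,F_2)(x)|\leq C\|F_1\|_1\|F_2\|_{r_2}$ for every $r_2\in(1,\infty)$. So we may take $r_1=r_3=1$ and $r_2$ close to $1$.

Taking the smallest $t$ and the largest $t_1,t_2$ from these cases proves \eqref{goal}.

\smallskip\noindent\underline{Necessity.}
Assume \eqref{est}. Let each of $F_1,F_2\in C_c^\infty$ be supported in one of the two open half-lines, and put $F_i^N(x)=e^{iNx}F_i(x)$. By \eqref{bessel}, as $N\to\infty$, the function $\Phi F_i^N(N+\xi)$ converges locally uniformly to a unimodular constant times $\widehat F_i(\xi)$. By \eqref{conj}, the norms $\|\xi\,\Phi F_i^N(N+\xi)\|_{L^2(d\xi)}$ are bounded. So the convergence also holds in $L^1$.

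Since $m(N+\xi,N+\eta)=m(\xi,\eta)$, a second use of \eqref{bessel} shows that
\[
|\bS_m(F_1^N,F_2^N)(x)|\to|\bT_m(F_1,F_2)(x)|\qquad(x\neq0).
\]
By Fatou's lemma,
\[
\|v\,\bT_m(F_1,F_2)\|_p\leq C\|v_1F_1\|_{p_1}\|v_2F_2\|_{p_2}.
\]

First take a non-zero $F_1\geq0$ supported in $[1,2]$, and $F_2(x)=F_1(-x)$. Then $\bT_m(F_1,F_2)$ is continuous and does not vanish at $0$. Hence $v^p=c|x|^{2k(1-p)}$ is integrable near $0$, that is, $p<(2k+1)/(2k)$.

Next fix $F_2\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$, and let $0\leq F_1\in C_c^\infty(0,1/2)$. Then $|\bT_m(F_1,F_2)|\geq c\int F_1$ on $[1,2]$. Thus $\int F_1\leq C\|v_1F_1\|_{p_1}$ for all such $F_1$, which forces $v_1^{-1}\in L^{p_1'}(0,1/2)$. This means $2k\delta_1p_1'<1$, that is, $p_1>(2k+1)/(k+1)$. The condition on $p_2$ follows by symmetry.
\end{proof}

\end{document}
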